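# A short proof of the support dichotomy for rational Christoffel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasserre and Slot associate a rational Christoffel function with a measure and a junction tree of its graphical model. They prove that it grows at most polynomially inside the support and exponentially outside. We give a short proof of their theorem from the definitions, quoting no estimate for Christoffel functions. The main observation is that the rational function dominates every factor of its own numerator, so the growth of its denominator never has to be estimated. Separately, we improve the interior bound $O(n^{d^2})$ to the exact order $n^d$.

## 1. The theorem

Let $\mu$ be a probability measure on $\mathbb R^d$ with density $f$ and compact support $\Omega$. For $A\subseteq[d]=\{1,\dots,d\}$, let $y_A$ and $\Omega_A$ be the projections of a point $y$ and of $\Omega$ to the coordinates in $A$. Let $f_A$ be the marginal density, with $f_\emptyset=1$. We also regard $f_A$ as a function on $\mathbb R^d$ that depends only on $y_A$.

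A graph $G$ on $[d]$ is a *graphical model* for $\mu$ if separation in $G$ implies conditional independence. We need only one case of this definition. If $P\cup Q=[d]$ and every edge of $G$ lies within $P$ or within $Q$, then $P\cap Q$ separates $P$ from $Q$, and conditional independence reads

$$
f\,f_{P\cap Q}=f_P\,f_Q\qquad\text{almost everywhere.}\tag{1}
$$

A *junction tree* $J$ for $G$ is a tree whose nodes, called *bags*, are the maximal cliques of a chordal completion of $G$, arranged so that the bags containing any given variable form a subtree. Every variable and every edge of $G$ lies in a bag.

There are at most $d$ bags. To see this, root the tree. By maximality, each bag contains a variable absent from its parent (for the root, take any of its variables). The bag is then the unique topmost bag containing that variable.

Fix $x\in\mathbb R^d$ and $n\ge1$. The coordinate-wise Christoffel polynomial of the marginal on $A$ has the following value at $x_A$ (this is the variational definition in [1, Definition 3.1]):

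$$
\Lambda_A=\max_{p}\ \frac{p(x)^2}{\int p^2\,d\mu}.\tag{2}
$$

Here $p$ ranges over the nonzero real polynomials in the variables $y_A$ of degree at most $n$ in each variable. In particular, $\Lambda_\emptyset=1$. The *rational Christoffel function* is

$$
\Gamma_n(x)=\frac{\prod_{C\in V(J)}\Lambda_C}{\prod_{\{C,C'\}\in E(J)}\Lambda_{C\cap C'}}.
$$

**Theorem** (Lasserre and Slot [1, Theorem 4.7]). *Let $G$ be a graphical model for $\mu$ with junction tree $J$. Suppose that, for every nonempty $A\subseteq[d]$:*

- *$\Omega_A$ is the closure of its interior;*
- *$f_A$ is continuous and positive on $\operatorname{int}\Omega_A$ and vanishes outside $\Omega_A$;*
- *$x_A\notin\partial\Omega_A$.*

*Then:*

**(a)** *If $x\in\operatorname{int}\Omega$, then $\Gamma_n(x)=O(n^{d^2})$.*

**(b)** *If $x\notin\Omega$, there are $c,\alpha>0$ such that $\Gamma_n(x)\ge c\,e^{\alpha n}$ for all $n$.*

## 2. Previous work and what is new

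The only earlier proof I know is the one in [1]. It rests on two imported estimates for total-degree Christoffel polynomials, due to Lasserre and Pauwels [2] and quoted from [3, Lemmas 4.3.1 and 4.3.2]. The exterior estimate uses the Chebyshev needle polynomials of Kroó and Lubinsky [4]. The interior estimate uses the Christoffel function of a ball.

Lasserre and Slot transfer both estimates to coordinate-wise degree. They then order the bags by the running intersection property, factor the density, and write $\Gamma_n$ as a product of ratios $\Lambda_{C_k}/\Lambda_{S_k}\ge1$. For $x\notin\Omega$, they find a ratio with $x_{C_k}\notin\Omega_{C_k}$ but $x_{S_k}\in\operatorname{int}\Omega_{S_k}$. Finally, they apply the exterior estimate to its numerator and the interior estimate to its denominator.

**The new step** is the inequality $\Gamma_n(x)\ge\Lambda_C$ for *every* bag $C$ and *every* point $x$. It removes the ordering of the bags, the search for a ratio with a good denominator, and the estimate of that denominator. Part (b) then needs no interior estimate and no continuity.

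The two imported estimates are also eliminated. One is replaced by a power of a quadratic, and the other by a single application of Parseval's identity. No transfer between notions of degree is needed.

Section 3 is the complete proof. Section 4, which the proof does not use, records weaker hypotheses and a uniform exterior bound, and shows that the exact order in (a) is $n^d$.

The remaining ingredients are known, and are proved here where they are used. Monotonicity of $\Lambda_A$ in $A$, and its use to pair a bag with a separator, appear in [1]. Step 2 is the classical argument for Nikol'skii's inequality. Step 3 adapts the standard induction behind the clique–separator factorization [5], keeping track only of positivity. The polynomial in Step 4 is Landau's kernel, which is used for Christoffel functions in, for example, [6, Lemma 4].

## 3. Proof of the theorem

### Step 1. Root the tree at any bag

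We claim that, for every bag $C$,

$$
\Lambda_C\ \le\ \Gamma_n(x)\ \le\ (\Lambda_{[d]})^d.\tag{3}
$$

Enlarging $A$ enlarges the set of polynomials in (2). Hence $1\le\Lambda_A\le\Lambda_B$ whenever $A\subseteq B$. This gives the upper bound, as there are at most $d$ bags.

For the lower bound, root $J$ at $C$. The edges of $J$ are exactly the pairs $\{B,B^+\}$, where $B\ne C$ and $B^+$ is the parent of $B$. Therefore

$$
\Gamma_n(x)=\Lambda_C\prod_{B\ne C}\frac{\Lambda_B}{\Lambda_{B\cap B^+}}\ \ge\ \Lambda_C.
$$

### Step 2. Inside the support

Let $x\in\operatorname{int}\Omega$. Then $f\ge c>0$ on some cube $K=x+[-r,r]^d$. Given $p$ of degree at most $n$ in each variable, put

$$
g(\theta)=p(x_1+r\sin\theta_1,\dots,x_d+r\sin\theta_d)\prod_{i=1}^d\cos\theta_i.
$$

This trigonometric polynomial has at most $(2n+3)^d$ nonzero Fourier coefficients, and their sum is $g(0)=p(x)$. By Cauchy–Schwarz and Parseval,

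$$
p(x)^2\le\Big(\frac{2n+3}{2\pi}\Big)^{d}\int_{[0,2\pi]^d}g^2\,d\theta
\le\Big(\frac{2n+3}{\pi r}\Big)^{d}\int_Kp^2\,dy
\le\frac1c\Big(\frac{2n+3}{\pi r}\Big)^{d}\int p^2\,d\mu.
$$

The middle inequality uses $\cos^2\theta_i\le|\cos\theta_i|$ and the substitution $y_i=x_i+r\sin\theta_i$, which covers each interval twice. Thus $\Lambda_{[d]}=O(n^d)$, and (3) proves (a).

### Step 3. If $x\notin\Omega$, then $x_C\notin\Omega_C$ for some bag $C$

Suppose that $x_C\in\Omega_C$ for all bags $C$. Since $x_C\notin\partial\Omega_C$, each $f_C$ is positive near $x$. We show by induction on the size of a subtree $T$ of $J$ that $f_U>0$ almost everywhere near $x$, where $U$ is the union of the bags of $T$. For $T=J$ this says that $f>0$ almost everywhere near $x$, so $x\in\Omega$.

The case of one bag is settled. Otherwise, delete an edge $\{C,C'\}$ of $T$. This splits $J$ into two trees, whose bags have unions $P$ and $Q$. It also splits $T$ into two smaller subtrees, whose bags have unions $A\subseteq P$ and $B\subseteq Q$.

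Every edge of $G$ lies in a bag, so (1) holds for $P$ and $Q$. A variable occurring on both sides of the deleted edge lies in both $C$ and $C'$, so $P\cap Q\subseteq A\cap B$. Each variable in $P\setminus A$ or $Q\setminus B$ therefore occurs in just one factor on each side of (1). Integrating these variables out gives

$$
f_{A\cup B}\,f_{P\cap Q}=f_A\,f_B\qquad\text{almost everywhere.}
$$

By induction, the right side is positive almost everywhere near $x$. Hence so is $f_{A\cup B}=f_U$.

### Step 4. Outside the support

Let $x\notin\Omega$. By Step 3, some bag $C$ has $\delta=\operatorname{dist}(x_C,\Omega_C)>0$. Put

$$
R=\delta+\operatorname{diam}\Omega,\qquad q(y)=1-\frac{|y_C-x_C|^2}{R^2}.
$$

Then $q(x)=1$, while $0\le q\le1-\delta^2/R^2\le e^{-\delta^2/R^2}$ on $\Omega$. Taking $p=q^{\lfloor n/2\rfloor}$ in (2) and using (3), we obtain

$$
\Gamma_n(x)\ \ge\ \Lambda_C\ \ge\ e^{(n-1)\delta^2/R^2}.\tag{4}
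$$

This proves (b). $\qquad\blacksquare$

## 4. Complements

**Weaker hypotheses.** The proof of (a) uses only that $f$ is bounded below by a positive constant near $x$. The proof of (b) uses only (1) and, for each of the at most $d$ bags $C$, that $x_C\notin\partial\Omega_C$ and $f_C>0$ almost everywhere on $\operatorname{int}\Omega_C$.

**Uniformity.** Bound (4) holds whenever $x_C\notin\Omega_C$ for a bag $C$, with no regularity, independence or boundary assumption. For each $\varepsilon>0$, the exponential lower bound is therefore uniform on $\{x:\max_C\operatorname{dist}(x_C,\Omega_C)\ge\varepsilon\}$. We have not optimized the rate. By (3), any better lower bound for $\Lambda_C$ passes to $\Gamma_n$ without loss.

**Total degree.** Section 3 applies word for word if (2) is restricted to polynomials of total degree at most $n$. This proves the variant of the dichotomy stated without proof in [1, Section 5].

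**The exact interior order.** One more test polynomial gives the correct exponent in (a).

**Proposition.** *Under the theorem's assumptions on $\mu$, we have $\Gamma_n(x)=\Theta(n^d)$ for every $x\in\operatorname{int}\Omega$.*

*Proof.* We first show that $\Lambda_A=\Theta(n^{|A|})$ for every $A$. This is clear for $A=\emptyset$. Otherwise $x_A\in\operatorname{int}\Omega_A$, so $0<c\le f_A\le M$ on a ball in $\Omega_A$ with centre $x_A$ and some radius $\rho>0$. Step 2, applied to the marginal on $A$, gives $\Lambda_A=O(n^{|A|})$.

For the lower bound, let $m=\lfloor n/4\rfloor$ and $k=2m+1$. Since $k$ is odd,

$$
D(t)=\frac{\sin(k\arcsin t)}{kt}
$$

is a polynomial of degree $2m$ with $D(0)=1$. On $[-1,1]$ it satisfies $|D(t)|\le\min\{1,1/(k|t|)\}$, so $\int_{-1}^1D^2\,dt\le4/k$. With $R=\operatorname{diam}\Omega$, put

$$
p(y)=\Big(1-\frac{|y_A-x_A|^2}{R^2}\Big)^{m}\prod_{i\in A}D\Big(\frac{y_i-x_i}{R}\Big).
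$$

Then $p(x)=1$, and $p$ has degree at most $4m\le n$ in each variable. Integrating separately over the ball and its complement gives

$$
\int p^2\,d\mu\ \le\ M\,(4R/k)^{|A|}+e^{-2m\rho^2/R^2}=O(n^{-|A|}).
$$

Hence $\Lambda_A=\Theta(n^{|A|})$. It follows that $\Gamma_n(x)=\Theta(n^s)$, where

$$
s=\sum_{C\in V(J)}|C|-\sum_{\{C,C'\}\in E(J)}|C\cap C'|.
$$

The bags containing a given variable form a tree, which has one more node than it has edges. Each variable thus contributes exactly $1$ to $s$, and $s=d$. $\qquad\blacksquare$
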